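# On the Exact Strategic Gain against the Geometric Median

Claude

*Autonomous unpublished manuscript*

## Abstract

The *geometric median* resists outliers, but a voter can still profit from lying to it. El-Mhamdi, Farhadkhani, Guerraoui and Hoang bounded this profit for one strategic voter facing $V\to\infty$ independent voters with a smooth density in dimension $d\ge5$. We determine its *exact limit* in every dimension $2\le d\le\infty$, assuming only that the expected Hessian at the median exists and is positive definite. We then consider *coalitions* with a common target. For densities bounded above and below near the median, the same limit holds for coalitions of size $o(V)$, whereas no finite bound holds for coalitions of small linear size. Finally, we answer an open question of the same authors: a *skewed geometric median* can remove the asymptotic gain entirely. The required skewing exists for continuous bounded densities that are positive on a connected open set carrying all the mass, and it is unique under central symmetry. Both existence and uniqueness can fail in general.

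## 1 INTRODUCTION

Many learning and voting systems merge vectors supplied by their participants. The geometric median is a common choice, because a minority cannot drag it arbitrarily far (Minsker, 2015; Pillutla et al., 2022). Robustness does not make honesty optimal, however. In dimension two or more, a misreport may bring the median closer to its author's target (Kim and Roush, 1984).

El-Mhamdi, Farhadkhani, Guerraoui and Hoang (2023), henceforth EFGH, measured this incentive by the factor by which a lie can shrink the distance to the target. They showed that this *strategic gain* is unbounded in the worst case. Their main result (their Theorem 2) concerns one strategic voter among many random ones. It bounds the gain, with high probability, by $1+\mathrm{Skew}(H_\infty)+o(1)$, where $H_\infty$ is the Hessian of the expected distance at its minimum. It requires $5\le d<\infty$, a continuously differentiable density on a convex open set, and a finite mean.

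We ask for which distributions this guarantee holds, how many voters may collude before it breaks, and whether the gain can be eliminated.

**Contributions.** First, we prove that the strategic gain converges in probability to $(1+\Lambda)/(2\sqrt\Lambda)$, where $\Lambda$ is the condition number of $H_\infty$ (Theorem 1). This equals the constant of EFGH, which is therefore optimal for every admissible distribution. Our only hypothesis is that the expectation defining $H_\infty$ converges and is positive definite. No density or mean is needed, and dimensions $2,3,4$ and $\infty$ are included. Under an inverse moment condition, we add an explicit finite-voter bound that does not involve the dimension (Proposition 1).

Second, we extend the guarantee from one voter to $o(V)$ colluding voters and show that this range is sharp (Theorem 2). For a coalition of size $\rho V$ with $\rho$ small, the probability that the guarantee fails has exact order $\rho^{d-1}$.

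Third, we settle the existence and uniqueness question that EFGH pose in their Section 5.3, about a skewing that yields asymptotic strategyproofness (Theorem 3). Under the hypotheses of our existence result, this also solves the problem of their Appendix D.4, on the best skewing for several types of preferences (Corollary 2).

**Background.** The model, the achievable set, the quantity $\mathrm{Skew}$ and the skewed geometric median are due to EFGH. So is the picture of the achievable set as a small ellipsoid. On the strength of their analysis, Farhadkhani et al. (2021) describe the bound as essentially tight, although for random voters EFGH prove only the upper bound. The closed form of $\mathrm{Skew}$ is the classical Kantorovich inequality.

**Roadmap.** Section 2 sets up the model. Sections 3, 4 and 5 treat the exact gain, coalitions and skewing. Section 6 reviews related work, and Section 7 concludes. Complete proofs are in the appendices.

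## 2 MODEL

Vectors lie in $\mathbb R^d$ with $d\ge2$. In Sections 2 and 3 we also allow $d=\infty$, meaning a separable real Hilbert space. There, positive definite operators are assumed bounded with bounded inverse. Balls $\mathcal B(z,r)$ are closed, and matrices carry the operator norm. For $x\ne0$, the gradient and Hessian of the norm are
$$u_x\triangleq \frac{x}{\|x\|},\qquad J(x)\triangleq\frac{I-u_xu_x^T}{\|x\|}.$$
We set $u_0\triangleq0$.

### 2.1 The Strategic Gain

The geometric median $\mathrm{Gm}$ of finitely many vectors minimizes the sum of distances to them. It is unique unless they are collinear, in which case any fixed measurable tie-breaking rule may be used.

Voters $1,\dots,V$ report independent vectors $\vec\theta=(\theta_1,\dots,\theta_V)$ with law $\mu$. A coalition of $k\ge1$ further voters observes $\vec\theta$ and shares a target $t$. It evaluates an outcome $z$ by $\|z-t\|_S\triangleq\|S(z-t)\|$, for a fixed $S\succ0$. Euclidean preferences correspond to $S=I$.

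**Definition 1.** With the convention $0/0=1$, the *strategic gain* is
$$G_{V,k}\triangleq\sup_{t,s_1,\dots,s_k}\frac{\|\mathrm{Gm}(t,\dots,t,\vec\theta)-t\|_S}{\|\mathrm{Gm}(s_1,\dots,s_k,\vec\theta)-t\|_S}.$$
The rule is *asymptotically $\alpha$-strategyproof* for coalitions of size $k=k(V)$ if $\mathbb P[G_{V,k}>1+\alpha+\varepsilon]\to0$ for every $\varepsilon>0$. When $\alpha=0$, it is *asymptotically strategyproof*.

For $k=1$ this is the definition of EFGH.

### 2.2 Skewness

For $H\succ0$, let $a\le b$ be the extremes of its spectrum and let $\Lambda(H)\triangleq b/a$. Then
$$K(H)\triangleq1+\mathrm{Skew}(H)\triangleq\sup_{x\ne0}\frac{\|x\|\,\|Hx\|}{\langle x,Hx\rangle}=\frac{1+\Lambda(H)}{2\sqrt{\Lambda(H)}}.$$
The last equality is classical (Kantorovich, 1948; Gustafson, 1968). Indeed, $(bI-H)(H-aI)\succeq0$ gives
$$(a+b)\langle x,Hx\rangle\ge\|Hx\|^2+ab\|x\|^2\ge2\sqrt{ab}\,\|x\|\|Hx\|.$$
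Equality holds at $x=\sqrt b\,e_a+\sqrt a\,e_b$, where $e_a,e_b$ are unit eigenvectors. If $d=\infty$, it is approached with approximate eigenvectors.

## 3 THE EXACT ASYMPTOTIC GAIN

### 3.1 Infinite Limit

If $\mu$ is not concentrated on a line, then $z\mapsto\mathbb E[\|z-\theta\|-\|\theta\|]$ has a unique minimizer $g_\infty$ (Kemperman, 1987).

**Assumption 1.** The law $\mu$ is not concentrated on a line, and $m\triangleq\mathbb E\|\theta-g_\infty\|^{-1}<\infty$.

Define $H_\infty\triangleq\mathbb E J(\theta-g_\infty)$, and let $\lambda$ be the bottom of its spectrum. The operator $mI-H_\infty$ is positive semi-definite, with trace $m$ and rank at least two. Hence $0<\lambda\le m$.

Since $\|J(x)\|=1/\|x\|$, Assumption 1 says exactly that the expectation defining $H_\infty$ converges absolutely and is positive definite. It follows from the assumption of EFGH, under which the density is bounded near $g_\infty$. It also covers discrete, singular and heavy-tailed laws.

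### 3.2 The Strategic Gain Converges

**Theorem 1.** *Under Assumption 1, for every $2\le d\le\infty$ and every fixed $k\ge1$,*
$$G_{V,k}\longrightarrow K_\infty\triangleq K(S^{-1}H_\infty S^{-1})\quad\text{in probability.}$$
*Thus, with $\Lambda=\Lambda(S^{-1}H_\infty S^{-1})$, the geometric median is asymptotically $\alpha$-strategyproof if and only if $\alpha\ge(\sqrt\Lambda-1)^2/(2\sqrt\Lambda)$.*

In learning applications, the dimension often exceeds the number of voters. The next bound remains meaningful in that regime.

**Proposition 1.** *Let $S=I$. Under Assumption 1, suppose that $\kappa\triangleq\lambda^{-1}(\mathbb E\|\theta-g_\infty\|^{-3})^{1/3}$ is finite. If $0<\delta<1/4$, $V\ge10^6\kappa^6\delta^{-5}$ and $k\le\sqrt V$, then with probability at least $1-4\delta$,*
$$\left|\frac{G_{V,k}}{K_\infty}-1\right|\le\frac{110\,\kappa^2}{\delta^{3/2}\sqrt V}.$$

### 3.3 Proof Techniques and Technical Challenges

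**1. Dispensing with convexity.** EFGH control third derivatives to show that the achievable set is convex. We instead compare the gradient at the truthful outcome directly with a subgradient at the manipulated outcome (Lemma 3). The achievable set may then be nonconvex, and may even contain reported vectors.

**2. Allowing voters near the median.** EFGH work in a ball around $g_\infty$ that contains the empirical median and no reported vector. Under Assumption 1 there may be no such ball. We only need the nearby voters to contribute little to the potential $\sum_v\|g-\theta_v\|^{-1}$ at truthful outcomes $g$.

**3. Bounding the potential by itself.** The outcome $g$ depends on every voter and on the target, which obstructs a direct moment computation. We bound the nearby share of the potential in terms of the total pulls felt at the reported vectors. Each such pull is a conditionally independent sum, to which anti-concentration applies (Lemma 5).

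## 4 COALITIONS

**Assumption 2.** Assumption 1 holds, $d<\infty$, and the restriction of $\mu$ to some ball $\mathcal B(g_\infty,R_0)$ has a bounded density.

**Theorem 2.** *Under Assumption 2:*

*(a) For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $\rho>0$, if $k(V)\le\rho V$ for large $V$, then*
$$\limsup_{V\to\infty}\mathbb P\big[|G_{V,k}-K_\infty|>\varepsilon\big]\le C_\varepsilon\,\rho^{d-1}.$$
*In particular, $G_{V,k}\to K_\infty$ in probability whenever $k=o(V)$.*

*(b) Suppose the density is also bounded away from zero on the ball. Then there is $\rho_0>0$, and for every $\alpha\ge0$ there is $c_\alpha>0$, such that if $k/V\to\rho\in(0,\rho_0]$, then*
$$\liminf_{V\to\infty}\mathbb P\big[G_{V,k}>1+\alpha\big]\ge c_\alpha\,\rho^{d-1}.$$

So, in the setting of (b) and among sizes $k\le\rho_0V$, the geometric median is asymptotically $\alpha$-strategyproof for some finite $\alpha$ if and only if $k=o(V)$. This applies even to the standard Gaussian with $S=I$, for which $K_\infty=1$.

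Intuitively, the achievable set has diameter of order $\rho$. Only reported vectors within distance $O(1/V)$ of its boundary matter, and their expected number is of order $\rho^{d-1}$. Such a vector can cut a narrow notch into the set. A coalition whose target lies in the notch obtains its tip by being truthful, but can reach its much closer side by lying. The gain is large as a ratio, although the distances involved are small.

**Remark 1 (on the common target).** Two voters with different targets can both gain an arbitrary factor. Let $S=I$ and $F(z)=\sum_v\|z-\theta_v\|$. Take orthonormal vectors $e,e'$, a small $\varphi>0$, and a point $g$ with $\nabla F(g)=2\cos\varphi\,e$. With probability tending to one, such a point exists and is not a reported vector (Lemma 2 and Appendix B.2). For the targets $g+\gamma(\cos\varphi\,e\pm\sin\varphi\,e')$, the truthful outcome is $g$. For small $\gamma>0$, the pair can enforce $g+\gamma\cos\varphi\,e$, and each voter gains a factor $1/\sin\varphi$.

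## 5 OPTIMAL SKEWING

In this section, $d<\infty$ and $\mu$ has a bounded density.

### 5.1 The Skewed Geometric Median

For $\Sigma\succ0$, the $\Sigma$-skewed geometric median minimizes the sum of $\|\cdot\|_\Sigma$-distances. Let $g^\Sigma_\infty$ be its population version. The associated Hessian is
$$H^\Sigma_\infty\triangleq\Sigma\,\mathbb E\big[J(\Sigma(\theta-g_\infty^\Sigma))\big]\,\Sigma.$$

**Corollary 1.** *For $k=o(V)$, the strategic gain against the $\Sigma$-skewed geometric median converges in probability to $K(S^{-1}H_\infty^\Sigma S^{-1})$.*

EFGH sketch the upper bound for $k=1$ under their assumption (their Theorem 3). We call $\Sigma$ *balancing* if $H_\infty^\Sigma$ is proportional to $S^2$. By Corollary 1, these are exactly the asymptotically strategyproof skewings.

### 5.2 Existence and Uniqueness of a Balancing Matrix

**Theorem 3.** *Let $d\ge2$ and $S\succ0$.*

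*(a) If the density of $\mu$ is continuous and positive on a connected open set $\Theta$ with $\mu(\Theta)=1$, then a balancing matrix exists.*

*(b) Let $\mu$ be symmetric about a point $c$, and normalize $\operatorname{tr}(S^2\Sigma^{-2})=1$. Then $\Sigma$ is balancing if and only if $\Sigma^{-2}$ minimizes the strictly convex function*
$$\Phi(B)\triangleq\mathbb E\Big[\big(\det B\cdot(\theta-c)^TB^{-1}(\theta-c)\big)^{-1/2}\Big]$$
*on $\{B\succ0:\operatorname{tr}(S^2B)=1\}$. In particular, there is at most one balancing matrix up to scaling.*

*(c) For every $\alpha$, there is a smooth, symmetric, compactly supported density for which no skewed geometric median is asymptotically $\alpha$-strategyproof.*

*(d) There is a smooth, positive, rapidly decreasing density with two non-proportional balancing matrices.*

For $d\ge5$, both counterexamples satisfy the assumption of EFGH. The one in (c) consists of two distant camps of equal mass.

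### 5.3 Several Types of Preferences

**Corollary 2.** *Under the hypothesis of Theorem 3(a), let $\mathcal S$ be a finite nonempty set of preference matrices. The least $\alpha$ for which a single skewed geometric median is asymptotically $\alpha$-strategyproof for all $S\in\mathcal S$ is*
$$\frac{(\sqrt{\Lambda_*}-1)^2}{2\sqrt{\Lambda_*}},\qquad\text{where }\ \Lambda_*\triangleq\min_{H\succ0}\max_{S\in\mathcal S}\Lambda(S^{-1}HS^{-1}).$$
*In particular, it does not depend on $\mu$.*

*Proof.* The minimum is attained, since the objective is scale invariant and has compact sublevel sets in $\{\operatorname{tr}H=1\}$. By Theorem 3(a) with $S=H^{1/2}$, every $H\succ0$ is proportional to some $H^\Sigma_\infty$. Corollary 1 concludes. ∎

## 6 RELATED WORK

Exact strategyproofness is very restrictive. Moulin (1980) characterized it on the line, and Kim and Roush (1984) in the plane, in terms of generalized medians. In every finite dimension, Jia (2026) shows that anonymous, unanimous, translation-equivariant strategyproof rules with bounded individual influence are coordinate-wise order statistics. Other rules therefore call for approximate notions, surveyed by Lubin and Parkes (2012). Farhadkhani et al. (2021) carry out an asymptotic analysis for coordinate-wise penalties. For the geometric median itself, the result of EFGH is the strongest we know of.

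In statistics, the achievable set is known as a geometric quantile region (Chaudhuri, 1996; Hallin and Konen, 2024). Inverse moment conditions such as Assumption 1 are standard in the limit theory of geometric quantiles; see Romon (2022) for Hilbert spaces. That theory describes fluctuations at scale $V^{-1/2}$. The gain of a fixed coalition depends instead on the shape of the region at scale $V^{-1}$ and below.

The balancing equation couples a location with a matrix, like the affine equivariant median of Hettmansperger and Randles (2002), which builds on Tyler (1987). Their matrix makes the directions of the data isotropic, whereas ours prescribes the Hessian.

## 7 CONCLUSION

We computed the asymptotic strategic gain whenever the expected Hessian exists and is positive definite. We located the coalition size at which the guarantee breaks, and gave conditions under which skewing removes the gain. Two questions remain. Our balancing matrix is a function of $\mu$, and estimating it from strategic reports would create incentives that we have not analyzed. Also, without central symmetry, our existence proof does not provide an efficient algorithm.

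# Appendix

**Organization.** Appendix A contains the lemmas shared by Theorems 1 and 2. Appendices B, C and D prove the results of Sections 3, 4 and 5. In Appendices A to C, we translate so that $g_\infty=0$ and write $H=H_\infty$. "With high probability" (w.h.p.) means with probability tending to one as $V\to\infty$. The constants $c,C>0$ depend only on $\mu$ unless stated otherwise, and may change from line to line.

## A GEOMETRIC MEDIAN: PRELIMINARIES

Let $F(z)\triangleq\sum_{v\le V}\|z-\theta_v\|$. The *achievable set* and its *contour* are
$$\mathcal A_k\triangleq\{z:\exists h\in\partial F(z),\ \|h\|\le k\},\qquad\mathcal C_k\triangleq\{z:\exists h\in\partial F(z),\ \|h\|=k\}.$$
We also set $Y_v\triangleq\sum_{j}u_{\theta_v-\theta_j}$. If $\theta_v$ is reported exactly $\ell$ times, then $\partial F(\theta_v)=\mathcal B(Y_v,\ell)$.

Under Assumption 1, $\mu$ has no atom at $0$, so optimality gives $\mathbb Eu_\theta=0$. Hence
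$$\mathbb E\|\nabla F(0)\|^2=V.\tag{1}$$

### A.1 Unit Forces

The first bound below is a weak form of the inequality of Dunkl and Williams (1964).

**Lemma 1.** *Let $a\ne0$, and let $h$ be a subgradient of the norm at $b$. Then $\|u_a-h\|\le2\|a-b\|/\|a\|$. If $\|a-b\|\le\|a\|/2$, then also $\|J(a)-J(b)\|\le3\|a-b\|/\|a\|^2$.*

*Proof.* The first bound is trivial if $b=0$. Otherwise it follows from $\|a\|(u_a-u_b)=a-b+(\|b\|-\|a\|)u_b$.

For the second, we have $\big|\|a\|^{-1}-\|b\|^{-1}\big|\le2\|a-b\|/\|a\|^2$. Moreover, $\|u_au_a^T-u_bu_b^T\|$ is the sine of the angle between $a$ and $b$, which is at most $\|a-b\|/\|a\|$. ∎

The first assertion of the next lemma is due to EFGH when $k=1$.

**Lemma 2.** *Suppose that $k<V$ and that $\vec\theta$ is not collinear. The outcomes that the coalition can produce are exactly the points of $\mathcal A_k$, and unanimously reporting $z\in\mathcal A_k$ produces $z$. Every $h$ with $\|h\|\le k$ lies in some $\partial F(g)$. If $u$ is a unit vector, $ku\in\partial F(g)$ and $\gamma>0$, then the truthful outcome for the target $g+\gamma u$ is $g$.*

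*Proof.* The outcome is the unique $z$ with $0\in\partial F(z)+\sum_{i\le k}\partial\|\cdot\|(z-s_i)$. The last sum is always contained in $\mathcal B(0,k)$. It equals $\mathcal B(0,k)$ if all $s_i=z$, and it equals $\{-ku\}$ if all $s_i=z+\gamma u$. Finally, for $\|h\|<V$, the continuous convex function $F-\langle h,\cdot\rangle$ is coercive, so it has a minimizer $g$. ∎

### A.2 Sufficient Conditions for a Two-sided Bound

Split the voters into *near* and *far* ones. Let $F_{\rm far}$ be the part of $F$ due to far voters. Let $N_{\rm near}(z)\triangleq\sum_{v\text{ near}}\|z-\theta_v\|^{-1}\in[0,\infty]$, and define $N_{\rm far}$ likewise. For $r,\tau>0$, consider three conditions.

- **(C1)** No far vector lies in $\mathcal B(0,r)$, and $\|V^{-1}\nabla^2F_{\rm far}-H\|\le\tau\lambda$ on this ball.
- **(C2)** $\mathcal A_k\subset\mathcal B(0,r)$.
- **(C3)** $N_{\rm near}(g)\le\tau\lambda V$ for all $g\in\mathcal C_k$.

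**Lemma 3.** *Suppose that $k<V$, that (C1)–(C3) hold, and that $\tau'\triangleq\tau\|S\|^2\|S^{-1}\|^2<1/3$. Then*
$$\frac{K_\infty-2\tau'}{1+2\tau'}\le G_{V,k}\le\frac{K_\infty+3\tau'}{1-3\tau'}.$$

*Proof.* If the reported vectors lay on a line, $F$ would have a minimizer on it. This minimizer would lie in $\mathcal B(0,r)$ by (C2), and $\nabla^2F_{\rm far}$ would be singular there, contradicting (C1). So Lemma 2 applies.

Let $H_S\triangleq S^{-1}HS^{-1}$, and let $\lambda_S$ be the bottom of its spectrum. Since $\lambda_S\ge\lambda/\|S\|^2$, we have $\tau\lambda\|S^{-1}\|^2\le\tau'\lambda_S$.

*Upper bound.* If $t\in\mathcal A_k$, the truthful outcome is $t$ and nothing can be gained. Otherwise the truthful outcome $g$ differs from $t$, and $ku_{t-g}\in\partial F(g)$. So $g\in\mathcal C_k$, and by (C1)–(C3) it is not a reported vector.

Take any $z\in\mathcal A_k$, and $h\in\partial F(z)$ with $\|h\|\le k$. By Cauchy–Schwarz,
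$$\langle h-\nabla F(g),\,t-g\rangle\le0.$$
We integrate (C1) along the segment $[g,z]$ for the far voters, and apply Lemma 1 to each near voter. This gives
$$\|h-\nabla F(g)-VH(z-g)\|\le\big(\tau\lambda V+2N_{\rm near}(g)\big)\|z-g\|\le3\tau\lambda V\|z-g\|.$$
Hence $\langle H(z-g),t-g\rangle\le3\tau\lambda\|z-g\|\|t-g\|$. With $a=S(t-g)$ and $b=S(t-z)$, we obtain
$$\langle H_Sa,a\rangle\le\|H_Sa\|\|b\|+3\tau'\lambda_S\|a\|(\|a\|+\|b\|).$$
Dividing by $\langle H_Sa,a\rangle\ge\lambda_S\|a\|^2$ yields $1-3\tau'\le(K_\infty+3\tau')\|b\|/\|a\|$, as required.

*Lower bound.* Fix a unit vector $u$, and take $g$ with $ku\in\partial F(g)$. Then $g\in\mathcal C_k$, so $F$ is smooth near $g$, and $M\triangleq V^{-1}\nabla^2F(g)$ satisfies $\|M-H\|\le2\tau\lambda$.

Let $w$ satisfy $\langle Mu,w\rangle<0$. The function $\gamma\mapsto\|\nabla F(g+\gamma w)\|^2$ has a negative derivative at $0$, so $g+\gamma w\in\mathcal A_k$ for small $\gamma>0$. The target $g+\gamma u$ then shows that $G_{V,k}\ge\|Su\|/\|Su-Sw\|$.

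Put $a=Su$ and $M_S=S^{-1}MS^{-1}$, so that $\|M_S-H_S\|\le2\tau'\lambda_S$. The vector $Sw$ ranges over the half-space $\langle M_Sa,\cdot\rangle<0$, whose distance to $a$ is $\langle M_Sa,a\rangle/\|M_Sa\|$. Therefore
$$G_{V,k}\ge\frac{\|a\|\|M_Sa\|}{\langle M_Sa,a\rangle}\ge\frac1{1+2\tau'}\left(\frac{\|a\|\|H_Sa\|}{\langle H_Sa,a\rangle}-2\tau'\right).$$
Taking the supremum over $u$ concludes. ∎

### A.3 The Far Voters

For $\eta>0$, let $m(\eta)\triangleq\mathbb E[\|\theta\|^{-1}\mathbf 1_{\|\theta\|\le\eta}]$. By Assumption 1, $m(\eta)\to0$ as $\eta\to0$.

**Lemma 4.** *Let $0<\tau\le1/2$.*

*(i) Suppose $m(\eta)\le\tau\lambda/3$ and $r\le\min(\eta/2,\tau\lambda\eta^2/9)$. Call $v$ near if $\|\theta_v\|\le\eta$. Then (C1) holds w.h.p. If $d<\infty$, its failure probability is exponentially small in $V$.*

*(ii) Suppose (C1) holds and no voter reports $0$. Let $h\in\partial F(z)$ and $h'\in\partial F(z')$. Then*
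$$\|h-h'\|\ge\tfrac12\lambda V\|z-z'\|\quad\text{if }z,z'\in\mathcal B(0,r),\tag{2}$$
$$\|h\|\ge\tfrac12\lambda Vr-\|\nabla F(0)\|\quad\text{if }\|z\|>r.\tag{3}$$
*In particular, (C2) holds if $k+\|\nabla F(0)\|<\lambda Vr/2$.*

*Proof.* (i) By Lemma 1, on $\mathcal B(0,r)$ the operator $V^{-1}\nabla^2F_{\rm far}$ is within $3r/\eta^2\le\tau\lambda/3$ of its value at $0$. That value is an average of i.i.d. terms whose mean is within $m(\eta)\le\tau\lambda/3$ of $H$. Each term is a bounded multiple of $I$ plus an operator of bounded Hilbert–Schmidt norm. Chebyshev's inequality, applied to both parts, shows that w.h.p. the average is within $\tau\lambda/3$ of its mean. If $d<\infty$, use Hoeffding's inequality entrywise instead.

(ii) By (C1) and the convexity of the near terms, $\langle h-h',z-z'\rangle\ge\frac12\lambda V\|z-z'\|^2$ on the ball. This gives (2). If $\|z\|>r$, take $h'\in\partial F(ru_z)$. Monotonicity of $\partial F$ gives $\langle h,u_z\rangle\ge\langle h',u_z\rangle\ge\frac12\lambda Vr+\langle\nabla F(0),u_z\rangle$, whence (3). ∎

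## B PROOFS OF SECTION 3

### B.1 Anti-concentration of the Total Pull

We use Esseen's inequality (Esseen, 1968; Tao and Vu, 2006, Lemma 7.17). It states that, for an absolute constant $C$, every random vector $X$ in $\mathbb R^2$ and every $R>0$,
$$\mathbb P[\|X\|\le R]\le CR^2\int_{\|\xi\|\le1/R}\big|\mathbb Ee^{i\langle\xi,X\rangle}\big|\,d\xi.$$

**Lemma 5.** *Under Assumption 1, there is $\eta_0>0$ such that, for $0<\|x\|\le\eta_0$,*
$$\tfrac12\lambda\|x\|\le\|\mathbb Eu_{x-\theta}\|\le2m\|x\|,\tag{4}$$
*and, for all $n\ge1$, the sum $Y(x)\triangleq\sum_{j\le n}u_{x-\theta_j}$ satisfies*
$$\mathbb E\min\big(1,\|Y(x)\|^{-1}\big)\le\frac{C}{n\|x\|}.\tag{5}$$

*Proof.* The upper bound in (4) follows from Lemma 1 and $\mathbb Eu_\theta=0$. The quantity $\|u_{x-\theta}-u_{-\theta}-J(\theta)x\|/\|x\|$ is at most $3/\|\theta\|$, and it tends to $0$ as $x\to0$. By dominated convergence, $\mathbb Eu_{x-\theta}=Hx+o(\|x\|)$. This gives the lower bound.

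The vector $u_\theta$ is centered and not confined to a line, so its covariance has two positive eigenvalues. Let $\Pi$ be the projection onto the plane spanned by two corresponding eigenvectors, and let $X=\Pi u_{x-\theta}$. By dominated convergence, we may shrink $\eta_0$ so that $X$ has covariance at least $cI$ on this plane whenever $\|x\|\le\eta_0$.

Let $X'$ be an independent copy of $X$. Since $\cos s\le1-s^2/3$ for $|s|\le2$, we have, for $\|\xi\|\le1$,
$$|\mathbb Ee^{i\langle\xi,X\rangle}|^2=\mathbb E\cos\langle\xi,X-X'\rangle\le e^{-2c\|\xi\|^2/3}.$$
Write $Y=Y(x)$. Esseen's inequality for $\Pi Y$ gives $\mathbb P[\|Y\|\le R]\le CR^2/n$ for all $R\ge1$. With $W=\min(1,\|Y\|^{-1})$, it follows that
$$\mathbb EW^{3/2}=\tfrac32\int_1^\infty R^{-5/2}\,\mathbb P[\|Y\|\le R]\,dR\le C\int_0^\infty R^{-5/2}\min(1,R^2/n)\,dR\le Cn^{-3/4}.$$

Let $a=\|\mathbb EY\|$, so that $a\ge n\lambda\|x\|/2$. Expanding the fourth power gives $\mathbb E\|Y-\mathbb EY\|^4\le48n^2$. Markov's inequality for the third moment then yields $\mathbb P[\|Y\|\le a/2]\le Cn^{3/2}/a^3$. By Hölder's inequality,
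$$\mathbb EW\le\frac2a+\big(\mathbb EW^{3/2}\big)^{2/3}\,\mathbb P[\|Y\|\le a/2]^{1/3}\le\frac Ca.$$
This proves (5). ∎

### B.2 Proof of Theorem 1

Fix small $\tau,\delta>0$. By Lemma 3, it suffices to show that (C1)–(C3) hold with probability at least $1-\delta-o(1)$.

For $\eta\le\eta_0$, call $v$ near if $\|\theta_v\|\le\eta$, and define
$$Z\triangleq\sum_{v\text{ near}}\min\big(1,\|Y_v\|^{-1}\big),\qquad\zeta\triangleq\min\Big(\frac1{8k},\frac{\tau\lambda}{24m}\Big).$$
Conditioning on $\theta_v$ and applying (5) with $n=V-1$ gives $\mathbb EZ\le Cm(\eta)$ for all $V\ge2$. Choose $\eta$ so small that $\mathbb P[Z>\zeta]\le\delta$ and $m(\eta)\le\tau\lambda/3$. Then choose $r$ as in Lemma 4(i).

By Lemma 4 and (1), conditions (C1) and (C2) hold w.h.p. By the law of large numbers, we also have w.h.p., for all $g\in\mathcal B(0,r)$,
$$N_{\rm far}(g)\le2\sum_v\|\theta_v\|^{-1}\le3mV.$$
Assume these events, together with $Z\le\zeta$. Every near voter then has $\|Y_v\|\ge8k$, so
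$$T\triangleq\sum_{v\text{ near}}\frac1{\|Y_v\|-k}\le2\zeta\le\frac14.$$

Let $g\in\mathcal A_k$. It is not a far vector, by (C1) and (C2). If it were a near vector $\theta_v$ reported $\ell$ times, we would have $\|Y_v\|-k\le\ell$, and these $\ell$ voters alone would force $T\ge1$. So $g$ is not a reported vector.

Applying Lemma 1 to each term of $Y_v-\nabla F(g)$, we get, for every near $v$,
$$\|Y_v\|-k\le\|Y_v-\nabla F(g)\|\le2\|g-\theta_v\|\big(N_{\rm near}(g)+N_{\rm far}(g)\big).$$
Solving for $\|g-\theta_v\|^{-1}$ and summing over near voters gives
$$N_{\rm near}(g)\le2T\big(N_{\rm near}(g)+N_{\rm far}(g)\big).$$
All terms are finite and $2T\le1/2$. Hence $N_{\rm near}(g)\le4TN_{\rm far}(g)\le24\zeta mV\le\tau\lambda V$. This is (C3). ∎

### B.3 Proof of Proposition 1

Declare every voter far, so that (C3) is trivial, and set $r=5/(\lambda\sqrt{\delta V})$. Note that $\kappa\ge1$ and $\mathbb E\|\theta\|^{-2}\le\kappa^2\lambda^2$. Splitting $J$ into its scalar and rank-one parts, and using the Hilbert–Schmidt norm for the latter, gives $\mathbb E\|V^{-1}\nabla^2F(0)-H\|^2\le4\kappa^2\lambda^2/V$.

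By Markov's inequality and (1), each of the following fails with probability at most $\delta$:
$$\|\nabla F(0)\|\le\sqrt{\frac V\delta},\qquad\|V^{-1}\nabla^2F(0)-H\|\le\frac{2\kappa\lambda}{\sqrt{\delta V}},\qquad\frac1V\sum_v\|\theta_v\|^{-2}\le\frac{\kappa^2\lambda^2}\delta.$$
Moreover, the probability that some vector lies in $\mathcal B(0,2r)$ is at most $V(2r\kappa\lambda)^3=1000\kappa^3\delta^{-3/2}V^{-1/2}\le\delta$.

Outside these four failure events, Lemma 1 gives, on $\mathcal B(0,r)$,
$$\|V^{-1}\nabla^2F-H\|\le\frac{2\kappa\lambda}{\sqrt{\delta V}}+\frac{3r\kappa^2\lambda^2}{\delta}\le\tau\lambda,\qquad\text{where }\ \tau\triangleq\frac{17\kappa^2}{\delta^{3/2}\sqrt V}\le0.017.$$
This is (C1). Condition (C2) follows from Lemma 4(ii), because $k+\|\nabla F(0)\|\le2\sqrt{V/\delta}<\lambda Vr/2$. As $K_\infty\ge1$, Lemma 3 yields $|G_{V,k}/K_\infty-1|\le6\tau/(1-3\tau)\le6.4\,\tau$. ∎

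## C PROOFS OF SECTION 4

Fix a radius $r_0\le\min(1,\eta_0,R_0/10)$ for which Lemma 4(i) applies with $\tau=1/2$. Set $\rho_0\triangleq\lambda r_0/10$. By (4), $\rho_0\le1/5$.

### C.1 Finite-voter Guarantees

**Lemma 6.** *Let $\sigma=V^{-4/5}$. There is $C_1$ such that, for each fixed $\eta\in(0,r_0]$, the following holds w.h.p. For all $z\in\mathcal B(0,r_0)$, the ball $\mathcal B(z,\sigma)$ contains at most two voters, and*
$$\sum_{\sigma<\|z-\theta_v\|\le2\eta}\frac1{\|z-\theta_v\|}\le C_1\eta V,\qquad\sum_{\sigma<\|z-\theta_v\|}\frac1{\|z-\theta_v\|}\le C_1V.$$

*Proof.* If three voters lie in such a ball, then one lies in $\mathcal B(0,2r_0)$ and the other two are within $2\sigma$ of it. This has probability at most $CV^3\sigma^{2d}\le CV^{-1/5}$.

Take a $\sigma$-net of $\mathcal B(0,r_0)$ of size polynomial in $V$. For a net point $y$ and a radius $s=2^j\sigma\le8r_0$ with $j\ge0$, the number of voters in $\mathcal B(y,s)$ is binomial with mean at most $CVs^2$. A binomial variable $X$ satisfies $\mathbb P[X\ge x]\le2^{-x}$ for $x\ge2e\,\mathbb EX$. By a union bound, w.h.p. all these counts are at most $CVs^2+\log^2V$.

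For any $z$ and any $s=2^j\sigma<2\eta$, the shell $s<\|z-\cdot\|\le2s$ lies in some $\mathcal B(y,4s)$. It therefore contributes at most $CVs+s^{-1}\log^2V$ to the first sum. Summing over $j$ gives $C\eta V+o(V)$. For the second sum, take $\eta=r_0$ and bound each remaining term by $1/(2r_0)$. ∎

**Lemma 7.** *Fix $b\ge1$ and $\rho\in(0,\rho_0]$, and let $k\le2\rho V$. Let $E_v(b)$ be the event $\big|\|Y_v\|-k\big|\le b$. Then, for large $V$,*
$$V\,\mathbb P[E_1(b)]\le Cb\rho^{d-1},\qquad V^2\,\mathbb P[E_1(1)\cap E_2(1)]\le C\rho^{2(d-1)}.$$

*Proof.* Let $n=V-2$ and $Y(x)=\sum_{j\ge3}u_{x-\theta_j}$. This is a subgradient at $x$ of the sum of distances to these $n$ voters. For $v\in\{1,2\}$, we have $\|Y_v-Y(\theta_v)\|\le1$. So $E_v(b)$ implies that $\theta_v$ lies in
$$D\triangleq\big\{x:\big|\|Y(x)\|-k\big|\le2b\big\}.$$
By Lemma 4(i) and Hoeffding's inequality, outside an event of exponentially small probability, the $n$ voters satisfy (C1) on $\mathcal B(0,r_0)$ with $\tau=1/2$, and $\|Y(0)\|\le\rho V$.

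In that case, for $\|x\|>r_0$ and large $V$, inequality (3) gives $\|Y(x)\|\ge5\rho_0n-\rho V>k+2b$. So $D\subset\mathcal B(0,r_0)$. By (2), $Y$ is injective on $D$ with a $2/(\lambda n)$-Lipschitz inverse. The image $Y(D)$ lies in a spherical shell of volume at most $Cb(k+2b)^{d-1}$. Hence, for large $V$,
$$\mu(D)\le C\operatorname{vol}(D)\le Cn^{-d}\,b\,(k+2b)^{d-1}\le Cb\rho^{d-1}/V.$$
Both claims follow, since $\theta_1$, $\theta_2$ and $D$ are independent. ∎

### C.2 Proof of Theorem 2(a)

Choose $\tau$ so small that Lemma 3 gives $|G_{V,k}-K_\infty|\le\varepsilon$. Choose $\eta\le r_0$ with $m(\eta)\le\tau\lambda/3$ and $C_1\eta\le\tau\lambda/2$. Define $r$ and the near voters as in Lemma 4(i).

We may assume $\rho\le\lambda r/10$, since enlarging $C_\varepsilon$ covers all other values. By Lemma 4 and (1), conditions (C1) and (C2) then hold w.h.p. So do the conclusions of Lemma 6. Assume all of these.

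Let $g\in\mathcal C_k$. Every near vector is within $2\eta$ of $g$, so
$$N_{\rm near}(g)\le\frac{\tau\lambda V}2+\frac2{\min_v\|g-\theta_v\|}.$$
If (C3) fails at $g$, then some $v$ satisfies $\|g-\theta_v\|\le L/V$, where $L=4/(\tau\lambda)$.

Take $h\in\partial F(g)$ with $\|h\|=k$, and compare it with $Y_v$ term by term. At most two voters lie within $\sigma$ of $g$, and each contributes at most $2$. Lemmas 1 and 6 bound the other terms. We get $\|Y_v-h\|\le b\triangleq4+2LC_1$, so $E_v(b)$ occurs.

By Lemma 7 and a union bound, this has probability at most $Cb\rho^{d-1}$. As $b$ does not depend on $\rho$, Lemma 3 concludes. ∎

### C.3 Proof of Theorem 2(b)

Changing $S$ changes the gain by a bounded factor, so we may take $S=I$.

**Lemma 8.** *Let $2\le k<V$ and $0<\beta\le1/4$. Suppose that $\vec\theta$ is not collinear, that $\theta_v$ is reported once, and that $k-1<\|Y_v\|\le k-1+\beta$. Then $G_{V,k}\ge1/(2\sqrt\beta)$.*

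*Proof.* Write $Y_v=(k-1+\beta')u$, with $u$ a unit vector and $0<\beta'\le\beta$. Then $ku\in\mathcal B(Y_v,1)=\partial F(\theta_v)$. By Lemma 2, the truthful outcome for $t=\theta_v+\gamma u$ is $\theta_v$.

Take a unit vector $e$ with $\langle e,u\rangle=\cos\varphi=1-2\beta$. As $s\downarrow0$, we have $\nabla F(\theta_v+se)\to Y_v+e$. Moreover, since $2k\le4(k-1)$,
$$\|Y_v+e\|^2=(k+\beta')^2-4\beta(k-1+\beta')<k^2.$$
So $\theta_v+\gamma\cos\varphi\,e\in\mathcal A_k$ for small $\gamma>0$. Its distance to $t$ is $\gamma\sin\varphi\le2\sqrt\beta\,\gamma$. ∎

Fix $\beta\le1/4$ with $1/(2\sqrt\beta)>1+\alpha$, and let $\mathcal I=(k-1,k-1+\beta]$. Let $X$ count the voters with $\theta_v\in\mathcal B(0,r_0)$ and $\|Y_v\|\in\mathcal I$. Almost surely, their vectors are reported only once. Also, w.h.p. $\vec\theta$ is not collinear. By Lemma 8, it remains to bound $\mathbb P[X\ge1]$ from below.

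**First moment.** Let $Y(x)=\sum_{j\ge2}u_{x-\theta_j}$. Set $s_1=\rho/(4m)$ and $s_2=4\rho/\lambda$, so that $s_1<s_2\le r_0$. Fix a unit vector $\omega$. By (4), we have $\|\mathbb Eu_{s_1\omega-\theta}\|\le\rho/2$ and $\|\mathbb Eu_{s_2\omega-\theta}\|\ge2\rho$. Chebyshev's inequality then gives
$$\|Y(s_1\omega)\|<k-1\quad\text{and}\quad\|Y(s_2\omega)\|>k,$$
with a probability that tends to one uniformly in $\omega$.

The probability that some voter lies within $c_0/V$ of the segment $[s_1\omega,s_2\omega]$ is at most $CV(c_0/V)^{d-1}$. This is at most $1/4$ for a small constant $c_0$. If there is no such voter and the conclusions of Lemma 6 hold, then $\sum_{j\ge2}\|x-\theta_j\|^{-1}\le(C_1+2/c_0)V$ along the segment. In that case $s\mapsto\|Y(s\omega)\|$ is $CV$-Lipschitz on $[s_1,s_2]$.

Thus, for large $V$ and with probability at least $1/2$, this function crosses $\mathcal I$ and takes values in $\mathcal I$ on a set of measure at least $\beta/(CV)$. We integrate over $\theta_1=s\omega$ in polar coordinates, using Fubini's theorem and the lower bound on the density. This gives
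$$\mathbb EX\ge V\cdot c\,s_1^{d-1}\cdot\frac{\beta}{CV}\ge c\beta\rho^{d-1}.$$

**Second moment.** Lemma 7 gives $\mathbb E[X(X-1)]\le C\rho^{2(d-1)}$. By Cauchy–Schwarz, and since $x\mapsto x^2/(x+y)$ is increasing for $x>0$ and $y\ge0$,
$$\mathbb P[X\ge1]\ge\frac{(\mathbb EX)^2}{\mathbb EX+\mathbb E[X(X-1)]}\ge\frac{c^2\beta^2}{c\beta+C}\,\rho^{d-1}.$$
This proves (b). The argument applies equally along any subsequence of values of $V$. ∎

## D PROOFS OF SECTION 5

### D.1 Proof of Corollary 1

In the coordinates $y=\Sigma z$, the skewed median is the ordinary median, and the law of $\Sigma\theta$ satisfies Assumption 2. The Hessian becomes $H'=\Sigma^{-1}H^\Sigma_\infty\Sigma^{-1}$, and the preference matrix becomes $S'=(\Sigma^{-1}S^2\Sigma^{-1})^{1/2}$. Since $S'^{-2}H'=\Sigma S^{-2}H^\Sigma_\infty\Sigma^{-1}$, the matrices $S'^{-1}H'S'^{-1}$ and $S^{-1}H^\Sigma_\infty S^{-1}$ have the same spectrum. Theorem 2(a) concludes. ∎

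Similarly, the coordinates $y=Sz$ turn the preference matrix into $I$ and the Hessian into $S^{-1}H_\infty^\Sigma S^{-1}$. They replace $\Sigma$ by $(S^{-1}\Sigma^2S^{-1})^{1/2}$, which is a bijection of positive definite matrices that respects scaling. So we may assume $S=I$ in parts (a), (c) and (d) of Theorem 3.

### D.2 Existence (Proof of Theorem 3(a))

**A fixed-point equation.** For $0<\varepsilon<1/2$, consider the compact convex set of symmetric matrices
$$\mathcal D_\varepsilon\triangleq\{P:0\preceq P\preceq(1-\varepsilon)I,\ \operatorname{tr}P=1\}.$$
For $P\in\mathcal D_\varepsilon$, put $\Sigma=(I-P)^{-1/2}$, $g=g_\infty^\Sigma$, $x=\theta-g$ and $y=\Sigma x$. Define
$$T(P)\triangleq\frac{\mathbb E[yy^T/\|y\|^3]}{\mathbb E[1/\|y\|]}.$$
This matrix is positive semi-definite with trace one, and $H^\Sigma_\infty=\mathbb E[1/\|y\|]\;\Sigma(I-T(P))\Sigma$. So $\Sigma$ is balancing if $T(P)=P$.

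We use a standard fact. If finite convex functions on $\mathbb R^d$ converge pointwise to a finite coercive convex function, then their minimizers are eventually bounded and accumulate only at minimizers of the limit. This shows that $g$ is continuous in $P$. As the density is bounded and $d\ge2$, the variables $\|\theta-z\|^{-1}$, for $z\in\mathbb R^d$, are uniformly integrable. Hence $T$ is continuous.

Let $s(P)\in(0,1]$ be the largest $s\le1$ such that $sT(P)+(1-s)I/d\in\mathcal D_\varepsilon$. It is a continuous function of the top eigenvalue of $T(P)$, because $1/d<1-\varepsilon$. By Brouwer's theorem, some $P\in\mathcal D_\varepsilon$ satisfies
$$P=s(P)\,T(P)+(1-s(P))\,I/d.$$
If $s(P)=1$, we are done. Suppose instead that $s(P)<1$ along a sequence $\varepsilon\to0$.

Then $P$ has a unit eigenvector $e$ with eigenvalue $1-\varepsilon$, and $e^TT(P)e>1-\varepsilon$. Its other eigenvalues lie in $[0,\varepsilon]$. We decompose vectors as $x=x_1e+x_\perp$ with $x_\perp\perp e$. Then $y_1=x_1/\sqrt\varepsilon$ and $\|x_\perp\|\le\|y_\perp\|\le\sqrt2\|x_\perp\|$. The inequality $1-e^TT(P)e<\varepsilon$ implies
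$$\mathbb E\frac{\|x_\perp\|^2}{\|y\|^3}\le\varepsilon\,\mathbb E\frac1{\|y\|}\le\varepsilon\sup_z\mathbb E\frac1{\|\theta-z\|}\le C\varepsilon.\tag{6}$$
We now show that the left side is at least $c\sqrt\varepsilon$.

**Locating the median.** Pass to a subsequence along which $e\to e_*$. Then $W\triangleq\sqrt\varepsilon\,\Sigma\to e_*e_*^T$. The point $Wg$ minimizes $z\mapsto\mathbb E[\|z-W\theta\|-\|W\theta\|]$. By dominated convergence, these functions converge pointwise to the one with $W=e_*e_*^T$. The minimizers of the limit are the points $ae_*$, where $a$ is a median of $\langle e_*,\theta\rangle$.

Along a further subsequence, we thus have $Wg\to ae_*$ for such a median $a$. It follows that
$$g_1\to a\qquad\text{and}\qquad\sqrt\varepsilon\,\|g_\perp\|\to0.\tag{7}$$

**The contradiction.** Each open side of the hyperplane $\langle e_*,\cdot\rangle=a$ has mass $1/2$. Being connected, $\Theta$ meets this hyperplane at some point $q$. The density is bounded away from zero on some ball $\mathcal B(q,2r)$.

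Consider the set of $\theta$ with $\|\theta_\perp-q_\perp\|\le r$ and $|x_1|\le\sqrt\varepsilon\|x_\perp\|$. By (7), it lies in $\mathcal B(q,2r)$ for small $\varepsilon$. On this set, $\|y\|^2\le3\|x_\perp\|^2$. Integrating first in $x_1$, we get
$$\mathbb E\frac{\|x_\perp\|^2}{\|y\|^3}\ge c\int_{\|\theta_\perp-q_\perp\|\le r}\frac{2\sqrt\varepsilon\,\|x_\perp\|}{3^{3/2}\|x_\perp\|}\,d\theta_\perp\ge c\sqrt\varepsilon,$$
with $c>0$ constant along the subsequence. This contradicts (6). ∎

### D.3 Uniqueness under Symmetry (Proof of Theorem 3(b))

Translate the center of symmetry to $0$. By uniqueness, every skewed median equals $0$. Write $B=\Sigma^{-2}$. Differentiating under the expectation, with domination locally uniform in $B$ by a multiple of $1/\|\theta\|$, gives
$$\nabla\Phi(B)=-\frac1{2\sqrt{\det B}}\,\mathbb E\left[\frac{B^{-1}}{\|\theta\|_\Sigma}-\frac{B^{-1}\theta\theta^TB^{-1}}{\|\theta\|_\Sigma^3}\right]=-\frac{H_\infty^\Sigma}{2\sqrt{\det B}}.$$
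So $\Sigma$ is balancing exactly when $B$ is a critical point of $\Phi$ on the slice $\operatorname{tr}(S^2B)=1$. It remains to prove strict convexity.

Let $B_\theta$ be the restriction of the quadratic form $B$ to $\theta^\perp$. By Cramer's rule, $\det B\cdot\theta^TB^{-1}\theta=\|\theta\|^2\det B_\theta$. The integrand of $\Phi$ is therefore $\|\theta\|^{-1}\exp(-\frac12\log\det B_\theta)$, which is a strictly convex function of $B_\theta$.

If $B\ne B'$, the quadratic form $B-B'$ vanishes identically on at most two hyperplanes, since each supplies a linear factor. Thus $B_\theta\ne B'_\theta$ almost surely, and $\Phi$ is strictly convex. ∎

### D.4 Failure of Existence (Proof of Theorem 3(c))

Fix a unit vector $e$ and $\varepsilon>0$. Take a smooth density, symmetric about $0$, supported in two balls around $\pm e$. Choose the balls so small that $\|\theta_\perp\|\le\varepsilon|\theta_1|$ on the support, where $\theta=\theta_1e+\theta_\perp$. Every skewed median is $0$.

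For any $\Sigma$, the matrix $M=\Sigma J(\Sigma\theta)\Sigma$ is positive semi-definite and satisfies $M\theta=0$. Hence
$$e^TMe=\theta_\perp^TM\theta_\perp/\theta_1^2\le\varepsilon^2\operatorname{tr}M.$$
Taking expectations gives $\Lambda(H_\infty^\Sigma)\ge1/(d\varepsilon^2)$ for every $\Sigma$. For $\varepsilon$ small enough, Corollary 1 concludes. ∎

### D.5 Failure of Uniqueness (Proof of Theorem 3(d))

Fix distinct points $g_1,g_2$ and distinct positive definite matrices $P_1,P_2$ of trace one. Let $\Sigma_i=(I-P_i)^{-1/2}$ and $n_i(x)=\|\Sigma_ix\|$. The matrices $\Sigma_1$ and $\Sigma_2$ are not proportional, since they are distinct and $\operatorname{tr}\Sigma_i^{-2}=d-1$.

Write $A^\circ$ for the traceless part of a symmetric matrix $A$, and define
$$\psi(\theta)\triangleq\Big(\nabla n_i(g_i-\theta),\ \big(\nabla^2n_i(g_i-\theta)\big)^\circ\Big)_{i=1,2}.$$
This function is locally integrable, and it is bounded away from $g_1$ and $g_2$. It suffices to find an everywhere positive Schwartz function $p$ with $\int\psi p=0$. Indeed, once $p$ is normalized, $g_i$ is its $\Sigma_i$-skewed median and $H_\infty^{\Sigma_i}\propto I$, for $i=1,2$.

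Suppose there is no such $p$. The vectors $\int\psi p$ form a convex set that misses $0$, so some nonzero linear functional is nonnegative on it. Testing against Gaussians of vanishing variance, we obtain vectors $a_i$ and traceless symmetric matrices $A_i$, not all zero, such that
$$\sum_{i=1,2}\Big(\langle a_i,\nabla n_i(g_i-\theta)\rangle+\operatorname{tr}\big(A_i\nabla^2n_i(g_i-\theta)\big)\Big)\ge0\qquad\text{for all }\theta\notin\{g_1,g_2\}.\tag{8}$$

First let $\theta\to g_i$ along a ray. The term with $A_i$ is homogeneous of degree $-1$ in $g_i-\theta$, while the other terms stay bounded. So this term is nonnegative. With $M_i=\Sigma_iA_i\Sigma_i$, this means that $\operatorname{tr}(M_i(I-uu^T))\ge0$ for all unit vectors $u$. In other words, $Q_i\triangleq(\operatorname{tr}M_i)I-M_i\succeq0$. But
$$\operatorname{tr}(Q_iP_i)=\operatorname{tr}\big(M_i(I-P_i)\big)=\operatorname{tr}A_i=0.$$
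Since $P_i\succ0$, we get $Q_i=0$. Taking the trace gives $(d-1)\operatorname{tr}M_i=0$. Hence $M_i=0$ and $A_i=0$.

Next put $\theta=-sx$ in (8) and let $s\to\infty$. For all $x\ne0$, we obtain
$$\frac{\langle\Sigma_1^2a_1,x\rangle}{n_1(x)}+\frac{\langle\Sigma_2^2a_2,x\rangle}{n_2(x)}\ge0.$$
The left side is odd, so it vanishes identically. As $a_1$ and $a_2$ are not both zero, the two numerators are nonzero linear forms with the same kernel. So $n_1/n_2$ is constant off a hyperplane, and by continuity on all of $\mathbb R^d\setminus\{0\}$. This makes $\Sigma_1$ and $\Sigma_2$ proportional, a contradiction. ∎
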